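\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\gp}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\yy}{\underline{y}}

\title[The Abhyankar-Moh theorem for valuations at infinity]{A short proof of the Abhyankar-Moh theorem for plane valuations at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof, based on a degree bound, of the theorem of Galindo and Monserrat that the semigroup at infinity of a plane valuation at infinity is generated by a $\delta$-sequence. The classical theorem for curves is proved along the way.
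\end{abstract}

\maketitle

\section{Introduction}

In the 1970s, Abhyankar and Moh \cite{am1,am2} determined the pole orders of polynomials on a plane curve with only one place at infinity. Under a restriction on the characteristic, these orders form a semigroup generated by a so-called $\delta$-sequence. Other treatments of this result appear in \cite{ss,suz}, and \cite{assi} is a recent survey.

Galindo and Monserrat extended the theorem to plane valuations at infinity \cite[Th. 4.1]{gm}, a class that they had used to construct evaluation codes \cite{codes}. Their proof starts from the classical theorem and from the description of approximate roots as curvettes. It then treats the five types of plane valuations in turn, by means of two-parameter Hamburger-Noether expansions, maximal contact values, a Noether formula for valuations of rank two and passages to the limit. We know of no other proof in that generality, and the later paper \cite{gmmm} quotes the divisorial case from it. Over the complex numbers, closely related descriptions of valuations centered at infinity rest on MacLane's theory of key polynomials \cite[App. A]{fj}, \cite{mon}.

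The purpose of this paper is to replace those tools by one observation. Suppose that the total transform of the line at infinity has multiplicity $b$ at an infinitely near point. Then no affine curve of $y$-degree less than $b$ passes through that point. It follows that \emph{all valuations centered there order the polynomials of $y$-degree less than $b$ in the same way}. Equalities and inequalities between values can thus be copied from a curve to a valuation, and three of the five types get their generators from a single argument. Besides elementary facts about curves and blowing-ups, we use only the standard classification of plane valuations, which is needed to state the theorem.

We do not assume the theorem for curves. The ideas in our proof of it are known. Adic expansions go back to MacLane \cite{mac} and Seidenberg \cite{sei}, the count of residue classes is in the spirit of Ap\'ery's method (see \cite{ang,ss}), and the use of the Tschirnhausen transformation is due to Abhyankar and Moh \cite{am1}. The closest presentations are the local ones in \cite{gp,gbp}. The observation above is a geometric relative of MacLane's principle that augmenting a valuation does not change the values of polynomials of small degree.

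Section 2 proves the theorem for curves. Section 3 recalls valuations at infinity and establishes the degree bound. Section 4 defines the $\delta$-sequences of each type and proves the main result, Theorem \ref{main}, with the hypothesis and the normalizations of \cite{gm}. One valuation, the one that follows the line at infinity, is tacitly left out in \cite{gm} and explicitly left out here. Remark \ref{exception} computes its semigroup and shows that the exclusion is necessary.

\section{Curves with only one place at infinity and their semigroups}

Let $k$ be a perfect field and $\gp^2$ the projective plane over $k$, with affine coordinates $x,y$ and line at infinity $L$. Let $p=(1:0:0)$, with local coordinates $u=y/x$ and $v=1/x$. The word \emph{monic} always refers to the variable $y$, and $\langle\ \rangle$ around a list of elements denotes the semigroup (with zero) that they generate.

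\begin{de}
An absolutely irreducible curve $C\subset\gp^2$ has \emph{only one place at infinity} if $C\cap L=\{p\}$ and $C$ has a single branch at $p$, which is defined over $k$. We write $\nu_C(h)$ for the order of a function $h$ along this branch, with $\nu_C(h)=\infty$ if $h$ vanishes on $C$.
\end{de}

Let $C$ be such a curve, of degree $n$. It has a monic equation $f$ with $\deg_yf=n$. In this section we put $\delta=-\nu_C$. Then $\delta(x)=(C\cdot L)=n$, and so $\delta(a)=n\deg a$ for $a\in k(x)^*$. A polynomial that is not constant on $C$ must have a pole at infinity. Hence $\delta(h)\in\N$ for every nonzero $h\in k[x,y]$ with $\deg_yh<n$, and $0<\delta(y)<n$ if $n>1$, because $u$ vanishes at $p$.

\begin{de}\label{dseq}
Given positive integers $\delta_0,\ldots,\delta_g$, set $d_i=\gcd(\delta_0,\ldots,\delta_{i-1})$, $n_i=d_i/d_{i+1}$ for $1\le i\le g$, and $n_0=1$. They form a \emph{$\delta$-sequence in $\N_{>0}$} if $d_{g+1}=1$ and, for $1\le i\le g$,
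\[
n_i>1,\qquad n_i\delta_i\in\langle\delta_0,\ldots,\delta_{i-1}\rangle,\qquad \delta_i<n_{i-1}\delta_{i-1}.
\]
If $g\geq 1$, the quotients $\delta_i/\delta_1$ form a \emph{normalized} $\delta$-sequence in $\N_{>0}$.
\end{de}

Notice that, for $i\geq1$, $n_i$ is the order of $\delta_i$ modulo $d_i$. In the next statement, a monomial $q_0^{s_0}\cdots q_i^{s_i}$ is called \emph{standard} if $s_0\geq0$ and $0\le s_j<n_j$ for $j\ge1$. Standard monomials have $y$-degree less than $n$.

\begin{theo}[Abhyankar-Moh]\label{curves}
Assume that $n=1$ or that ${\rm char}(k)$ does not divide $\gcd(\delta(x),\delta(y))$. Then there are $q_0=x,q_1,\ldots,q_g\in k[x,y]$, with $q_1=y$ if $n>1$, whose values $\delta_i=\delta(q_i)$ form a $\delta$-sequence in $\N_{>0}$ and such that:
\begin{itemize}
\item[(a)] For $0\le i\le g$, every nonzero $h\in k[x,y]$ with $\deg_yh<n/d_{i+1}$ has the value of a standard monomial in $q_0,\ldots,q_i$.
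\item[(b)] For $1\le i\le g$, $q_i^{n_i}$ has the value of a standard monomial in $q_0,\ldots,q_{i-1}$.
\item[(c)] For $1\le i\le g$, $q_i$ is monic of $y$-degree $n/d_i$, and it minimizes $\delta$ among such polynomials.
\end{itemize}
In particular, the values of the polynomials not divisible by $f$ form the semigroup $\langle\delta_0,\ldots,\delta_g\rangle$.
\end{theo}

\begin{proof}
If $n=1$, take $g=0$. Let $n>1$ and write $D_j=n/d_j$. We first allow coefficients in $k(x)$, and look for $q_1=y,q_2,\ldots\in k(x)[y]$ such that
\begin{equation}\label{chain}
q_j \text{ is monic},\qquad \deg_yq_j=D_j,\qquad \delta_j:=\delta(q_j)\notin d_j\Z.
\end{equation}
Suppose that $q_1,\ldots,q_i$ satisfy (\ref{chain}). The products $q^s=q_1^{s_1}\cdots q_i^{s_i}$ with $0\le s_j<n_j$ are monic, and their $y$-degrees run once through $0,\ldots,D_{i+1}-1$. Their values are pairwise incongruent modulo $n$, as one sees by reducing modulo $d_j$, where $j$ is the last index at which the exponents differ. Hence every nonzero $h\in k(x)[y]$ with $\deg_yh<D_{i+1}$ satisfies
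\begin{equation}\label{expansion}
h=\sum_s a_s(x)q^s,\qquad \delta(h)=\max_s\delta(a_sq^s)\in d_{i+1}\Z,
\end{equation}
with unique $a_s\in k(x)$. The $a_s$ lie in $k[x]$ if $h$ and the $q_j$ lie in $k[x,y]$.

\emph{Construction of the $q_j$.} Suppose that $d_{i+1}>1$. The polynomials in $k[x,y]$ of $y$-degree at most $D_{i+1}<n$ form a free $k[x]$-module $F$ of rank $D_{i+1}+1$, whose nonzero elements have values in $\N$. For each class modulo $n$ that these values meet, choose an element of $F$ of least value in that class. The chosen elements generate $F$. Indeed, the branch being defined over $k$, the value of any nonzero element of $F$ can be lowered by subtracting $cx^l$ times one of them, with $c\in k$ and $l\geq0$. So at least $D_{i+1}+1$ classes occur, while $d_{i+1}\Z$ contains only $D_{i+1}$. Take a nonzero $h\in F$ with $\delta(h)\notin d_{i+1}\Z$. By (\ref{expansion}), $\deg_yh=D_{i+1}$, and division by the leading coefficient gives $q_{i+1}$. The $d_j$ decrease, so the process ends with $d_{g+1}=1$. Put $q_{g+1}=f$.

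For $1\le i\le g$, the difference $r_i=q_{i+1}-q_i^{n_i}$ has $y$-degree less than $D_{i+1}$. The value of $q_i^{n_i}$ lies in $d_{i+1}\Z$ and that of $q_{i+1}$ does not. So $r_i\ne0$, and $\delta(r_i)\in d_{i+1}\Z$ by (\ref{expansion}). There must therefore be cancellation in the sum $q_i^{n_i}+r_i$, that is,
\begin{equation}\label{cancel}
\delta(q_{i+1})<n_i\delta_i=\delta(r_i).
\end{equation}
This holds for every choice of $q_1,\ldots,q_g$ that satisfies (\ref{chain}).

\emph{Removal of denominators.} We proceed by descending induction. Let $2\le i\le g$ and suppose that $q_{i+1}\in k[x,y]$. As $n_i$ divides $d_2$, it is invertible in $k$. Let $bq_i^{n_i-1}$, with $\deg_yb<D_i$, be the sum of the terms with $s_i=n_i-1$ in the expansion of $r_i$, and suppose that $b\neq0$. By (\ref{expansion}) and (\ref{cancel}), $\delta(b)\le\delta_i$, and the inequality is strict because $\delta(b)\in d_i\Z$. Hence we may replace $q_i$ by $q_i+b/n_i$ without altering $\delta_i$ or (\ref{chain}). By the binomial formula, the new $r_i$ has $y$-degree less than $(n_i-1)D_i+\deg_yb$, so $\deg_yb$ drops. After finitely many replacements $b=0$, which means that
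\[
\deg_y(q_{i+1}-q_i^{n_i})<D_{i+1}-D_i.
\]
Write $q_i=y^{D_i}+c_1y^{D_i-1}+\cdots+c_{D_i}$. For $1\le j\le D_i$, the coefficient of $y^{D_{i+1}-j}$ in $q_{i+1}$ is then $n_ic_j$ plus a polynomial in $c_1,\ldots,c_{j-1}$ with integer coefficients. Thus every $c_j$ lies in $k[x]$.

\emph{Conclusion.} Now all the $q_i$ lie in $k[x,y]$, so $\delta_i\in\N\setminus d_i\Z$ is positive, and (a) follows from (\ref{expansion}). Applying (a) to $r_i$ gives (b), the exponent of $q_i$ being zero because $n_i\delta_i\in d_i\Z$. Together with (\ref{cancel}), this shows that the $\delta_i$ form a $\delta$-sequence in $\N_{>0}$. Finally, if $h\neq0$ and $\deg_yh<D_i$, then $\delta(h)\ne\delta_i$, so $\delta(q_i+h)\ge\delta_i$. This proves (c).
\end{proof}

\section{Plane valuations and the line at infinity}

\subsection{Background on plane valuations}\label{back}

The facts in this subsection are standard. They come from \cite{spi} and are recalled in \cite[Sect. 3]{gm}. Let $R=\mathcal O_{\gp^2,p}$ and let $\nu$ be a \emph{plane valuation}, that is, a valuation of $k(x,y)$ that dominates $R$. Blowing up its successive centers, as long as they are closed points, gives
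\[
\cdots\longrightarrow X_2\longrightarrow X_1\longrightarrow X_0=\gp^2
\]
and a sequence $\mathcal C_\nu=\{p_0=p,p_1,\ldots\}$ of points $p_i\in X_i$, which determines $\nu$ up to equivalence. We assume that these points are $k$-rational, as they are for all valuations at infinity. Let $(R_i,\mm_i)$ be the local ring of $p_i$, which $\nu$ dominates, and $E_{i+1}$ the divisor created by blowing up $p_i$. A later point is \emph{proximate} to $p_i$ if it lies on the strict transform of $E_{i+1}$. A point is \emph{satellite} if it lies on two exceptional components, and \emph{free} otherwise. We denote by $\omega_N$ the $\mm_N$-adic valuation.

There are five types of plane valuations. We list them with their value groups $G$, where $\Z^2$ has the lexicographic order.
\begin{itemize}
\item[{\bf A.}] $\mathcal C_\nu=\{p_0,\ldots,p_N\}$ is finite. Then $\nu=\omega_N$ is \emph{divisorial} and $G=\Z$.
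\item[{\bf B.}] $\mathcal C_\nu$ is infinite and almost all its points are free. If they lie on the strict transforms of an analytically irreducible germ $\varphi\in R$, then $G=\Z^2$ and $\nu(\varphi^sh)=(s,(\varphi\cdot h)_p)$ for $h\in R$ prime to $\varphi$.
\item[{\bf C.}] $\mathcal C_\nu$ is infinite and, for some $c$, all the $p_i$ with $i>c$ are proximate to $p_c$. Then $G=\Z^2$, with $\nu(\mm_c)=(1,0)$ and $\nu(\mm_i)=(0,1)$ for $i>c$. Here $\nu(\mm_i)$ is the least value of an element of $\mm_i$.
\item[{\bf D.}] $\mathcal C_\nu$ is infinite, almost all its points are satellite, and $\nu$ is not of type C. Then $G\subset\mathbb R$ has rational rank two.
\item[{\bf E.}] There are infinitely many free points and infinitely many satellite points. Then $G\subset\Q$ is not finitely generated.
\end{itemize}

\subsection{Polynomials of small degree}

Let $T_N$ be the total transform of $L$ in $X_N$. Its support has normal crossings and contains all the exceptional components. Its local equation at $p_N$ is $v$, so its multiplicity there is
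\[
b_N:=\omega_N(v).
\]
Since $E_N$ has coefficient $b_{N-1}$ in $T_N$, we have $b_N\ge b_{N-1}$, with equality exactly when $p_N$ is free and off the strict transform of $L$.

Let $U_N$ be the group of units of $R_N[1/v]$, a ring that contains $k[x,y]$. An element of $U_N$ is a unit of $R_N$ times a Laurent monomial in the equations of the one or two components of $T_N$ through $p_N$. The next lemma is the key to the proof.

\begin{lem}\label{key}
Let $h,h'\in k[x,y]$ be nonzero and of $y$-degree less than $b_N$. Then $h,h'\in U_N$, and one of $h/h'$ and $h'/h$ belongs to $R_N$.
\end{lem}

\begin{proof}
If $h\notin U_N$, the strict transform of some irreducible component $H$ of the affine curve $h=0$ passes through $p_N$. As $v\in\mm_N^{b_N}$, the function $x=1/v$ has a pole of order at least $b_N$ at a place of $H$ centered at $p_N$. Therefore $b_N\le[k(H):k(x)]\le\deg_yh$, a contradiction.

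If the second assertion fails, then $T_N$ has two components $z=0$ and $w=0$ through $p_N$, and $h/h'=\eta z^\alpha/w^\beta$ with $\eta$ a unit of $R_N$ and $\alpha,\beta>0$. The numerator of
\[
\frac{h+h'}{h'}=\frac{\eta z^\alpha+w^\beta}{w^\beta}
\]
lies in $\mm_N$ and is divisible by neither $z$ nor $w$. So $h+h'$ is nonzero and not in $U_N$, which contradicts the first assertion.
\end{proof}

\subsection{Valuations at infinity}

\begin{de}
The divisorial valuation $\omega_N$ is \emph{at infinity} if there is a curve with only one place at infinity whose strict transform in $X_{N+1}$ meets $E_{N+1}$ transversely, at a point where both it and the exceptional locus are smooth. A plane valuation $\nu$ is \emph{at infinity} if $\mathcal C_\nu$ is the union of an increasing sequence of sets $\mathcal C_{\nu_j}$, where the $\nu_j$ are divisorial valuations at infinity. We then say that $\{\nu_j\}_{j\geq1}$ \emph{defines} $\nu$.
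\end{de}

\begin{lem}\label{transversal}
Let $\omega_N$ be at infinity. There is a curve $C_N$ with only one place at infinity whose strict transform is smooth at $p_N$ and transversal there to each component of $T_N$. It has degree $b_N$, and $\nu_{C_N}=\omega_N$ on $U_N$. If ${\rm char}(k)$ does not divide $\gcd(\omega_N(x),\omega_N(y))$, then Theorem \ref{curves} applies to $C_N$.
\end{lem}

\begin{proof}
If $p_N$ is off the strict transform of $L$, the curve in the definition will do. Otherwise $u$ and $v/u^N$ are regular parameters at $p_N$, and we take the curve $y^{N+1}=x^N$, whose strict transform is $u=v/u^N$. In both cases $\nu_{C_N}$ and $\omega_N$ vanish on the units of $R_N$ and take the value $1$ on the equations of the components of $T_N$ through $p_N$. So they agree on $U_N$, and $\deg C_N=\nu_{C_N}(v)=b_N$. If $b_N>1$, then $x,y\in U_N$ by Lemma \ref{key}, which gives the last assertion.
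\end{proof}

\begin{co}\label{transfer}
Let $C_N$ be as above and let $\nu$ be any plane valuation with $p_N\in\mathcal C_\nu$. For nonzero $h,h'\in k[x,y]$ of $y$-degree less than $b_N$,
\[
\nu(h)\le\nu(h')\iff\nu_{C_N}(h)\le\nu_{C_N}(h').
\]
\end{co}

\begin{proof}
By Lemma \ref{key}, either $h/h'$ is a unit of $R_N$, or it or its inverse lies in $\mm_N$. Both $\nu$ and $\nu_{C_N}$ vanish on units and are positive on $\mm_N$.
\end{proof}

\section{$\delta$-sequences and generation of the semigroup at infinity}

\begin{de}
The \emph{semigroup at infinity} of a plane valuation at infinity $\nu$ is $S_{\nu,\infty}=\{-\nu(h)\mid 0\neq h\in k[x,y]\}$.
\end{de}

As in \cite{gm}, valuations of types A, B and C are normalized as in Section \ref{back}, and those of types D and E by $\nu(y)=-1$. The proof below shows that this is possible. The definition of type C sequences uses the recurrence
\begin{equation}\label{rec}
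\yy_{-1}=(0,1),\quad \yy_0=(1,0),\quad \yy_i=a_{t-i}\,\yy_{i-1}+\yy_{i-2}\quad(1\le i\le t-1).
\end{equation}

\begin{de}[{\cite[Def. 4.2]{gm}}]\label{types}
The \emph{$\delta$-sequences} of each type are the following.

{\bf Type A.} A $\delta$-sequence $\{\delta_0,\ldots,\delta_g\}$ in $\N_{>0}$, followed by an integer $\delta_{g+1}\le n_g\delta_g$.

{\bf Type B.} $\{(0,\delta_0^*),\ldots,(0,\delta_g^*),(-1,(\delta_0^*)^2)\}$, where $\{\delta_0^*,\ldots,\delta_g^*\}$ is a $\delta$-sequence in $\N_{>0}$.

{\bf Type C.} A sequence $\{\delta_0,\ldots,\delta_g\}\subset\Z^2$, $g\geq1$, obtained as follows from a $\delta$-sequence $\{\delta_0^*,\ldots,\delta_g^*\}$ in $\N_{>0}$ with invariants $d_i,n_i$. Put
\[
(m^*,e^*)=\begin{cases}
(\delta_0^*,\ \delta_0^*-\delta_1^*)&\text{if } g=1,\\
(\delta_0^*+n_1\delta_1^*-\delta_2^*,\ d_2)&\text{if } g=2 \text{ and } (\delta_0^*-\delta_1^*)\mid\delta_0^*,\\
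(n_{g-1}\delta_{g-1}^*-\delta_g^*,\ d_g)&\text{otherwise.}
\end{cases}
\]
Expand $m^*/e^*$ as a continued fraction $[a_1;a_2,\ldots,a_t]$ with $a_t\ge2$, and set $(m,e)=(\yy_{t-1},\yy_{t-2})$. The $\delta_i$ are determined by
\begin{equation}\label{last}
(\delta_0,\delta_0-\delta_1)=(m,e),\qquad \delta_0+n_1\delta_1-\delta_2=m,\qquad n_{g-1}\delta_{g-1}-\delta_g=m
\end{equation}
in the three respective cases, together with $\delta_i=(\delta_i^*/d_g)e$ for $i<g$ in the last two.

{\bf Type D.} Either $\{\tau,1\}$ with $\tau>1$ irrational, or $\{\delta_0,\ldots,\delta_g\}$ with $g\ge2$, where $\delta_g$ is irrational and is a limit of numbers $\rho$ for which $\{\delta_0,\ldots,\delta_{g-1},\rho\}$ is a normalized $\delta$-sequence in $\N_{>0}$.

{\bf Type E.} An infinite sequence whose initial segments $\{\delta_0,\ldots,\delta_j\}$, $j\ge1$, are normalized $\delta$-sequences in $\N_{>0}$.
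\end{de}

\noindent{\bf Example.} The sequence $\{10,4,15\}$ has $m^*/e^*=5/2=[2;2]$. Hence $e=(1,0)$ and $m=(2,1)$, and it yields the type C sequence $\{(5,0),(2,0),(8,-1)\}$.

\begin{rem}
Put $\phi(A,B)=Aa_t+B$. In \cite{gm}, the third case of type C is written as
\[
\delta_i=\frac{\delta_i^*}{\phi(\yy_{t-2})}\,\yy_{t-2}\quad(i<g),\qquad
\delta_g=\frac{\delta_g^*+\phi(\yy_{t-3})}{\phi(\yy_{t-2})}\,\yy_{t-2}-\yy_{t-3}.
\]
The $\phi(\yy_i)$ are the terms of the Euclidean algorithm for the coprime pair $(m^*,e^*)$. Thus $\phi(\yy_{t-2})=d_g$ and $\phi(\yy_{t-3})=m^*-a_1d_g$, and substitution gives the form used above.
\end{rem}

The following arithmetic lemma serves only to recognize the recurrence (\ref{rec}). Let $\sigma=\{(A,B)\in\Z^2\mid0\le B\le A\}$, the free semigroup on $(1,0)$ and $(1,1)$.

\begin{lem}\label{euclid}
Let $(m,e)$ be a basis of $\Z^2$ with $m>0$, $e\in\sigma$ and $m+le\in\sigma$ for some $l\in\Z$. Then $(m,e)=(\yy_{t-1},\yy_{t-2})$ for some $t\ge2$, $a_1\ge0$ and $a_2,\ldots,a_{t-1}\ge1$.
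\end{lem}

\begin{proof}
Two vectors $(\alpha,\beta),(\alpha',\beta')\in\N^2$ with $\alpha>\alpha'$ and $\beta<\beta'$ have determinant at least $\alpha'+\beta+1$, so they form a basis only if they are the unit vectors. Apply this in $\sigma\cong\N^2$. For any basis in $\sigma$ other than $\{(1,0),(1,1)\}$, subtracting the smaller vector from the larger gives another basis in $\sigma$. Repeated subtraction therefore leads from $\{m+le,e\}$ to $\{(1,0),(1,1)\}$, and then to $\{(1,0),(0,1)\}$. Grouping the subtractions into divisions with remainder gives (\ref{rec}), with $(\yy_{t-1},\yy_{t-2})=(m+le,e)$ and $0<\yy_{t-3}<e$. Replacing $m+le$ by $m$ changes only $a_1$, which stays non-negative because $m>0$.
\end{proof}

We can now prove the main result. Let $\nu_L$ be the valuation of type B whose centers all lie on the strict transforms of $L$.

\begin{theo}[Galindo-Monserrat]\label{main}
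Let $\nu\neq\nu_L$ be a plane valuation at infinity, defined by a sequence $\{\nu_j\}_{j\geq1}$ such that ${\rm char}(k)$ divides none of the integers $\gcd(-\nu_j(x),-\nu_j(y))$. Then $S_{\nu,\infty}$ is generated by a $\delta$-sequence of the same type as $\nu$.
\end{theo}

\begin{proof}
Let $I$ be the set of indices $N$ such that $\omega_N$ is one of the $\nu_j$. It is infinite unless $\nu$ is of type A. Given $N\in I$, let $f$ be the monic equation of the curve $C=C_N$ of Lemma \ref{transversal}, and $n=b_N$ its degree. Let $q_0,\ldots,q_g$ be the polynomials that Theorem \ref{curves} attaches to $C$, and put $\delta_i^*=-\nu_C(q_i)$. The numbers $d_i$ and $n_i$ refer to $\{\delta_0^*,\ldots,\delta_g^*\}$.

\smallskip
\emph{Type} A. Here $\nu=\omega_N$ with $N\in I$. By Lemmas \ref{key} and \ref{transversal}, the nonzero polynomials of $y$-degree less than $n$ lie in $U_N$, and $\nu=\nu_C$ on them. Write a nonzero polynomial as $h=\sum_s h_sf^s$ with $\deg_yh_s<n$. If $w$ is an equation at $p_N$ of the strict transform of $C$, then $f\in wU_N$, so each nonzero term $h_sf^s$ lies in $w^sU_N$. Take initial forms, in the fraction field of the polynomial ring ${\rm gr}_{\mm_N}R_N$. By transversality, that of $h_sf^s$ has order exactly $s$ with respect to the linear form ${\rm in}(w)$. These initial forms cannot cancel, and so
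\[
\nu(h)=\min_s\{\nu_C(h_s)+s\,\nu(f)\}.
\]
Thus $S_{\nu,\infty}=\langle\delta_0^*,\ldots,\delta_g^*,-\nu(f)\rangle$. It remains to check that $-\nu(f)\le n_g\delta_g^*$. If $g\geq1$, this holds because $\nu$ takes the value $-n_g\delta_g^*$ both on $q_g^{n_g}$ and on $f-q_g^{n_g}$, which has $y$-degree less than $n$. If $g=0$, it holds because $f/x\in R$.

\smallskip
\emph{Type} B. As $\nu\ne\nu_L$, almost all the $p_i$ are free and off the strict transform of $L$. So $n=b_N$ is the same for all large $N$. If $N<N'$ are large elements of $I$, the irreducible curves $C_N$ and $C_{N'}$ share $N+1>n^2$ infinitely near points, and they coincide by B\'ezout's theorem. Hence one curve $C$ passes through all of $\mathcal C_\nu$. Its equation at $p$ is $v^nf$, so $-\nu(f)=(-1,n^2)$, while $\nu(h)=(0,\nu_C(h))$ if $f$ does not divide $h$. By Theorem \ref{curves},
\[
S_{\nu,\infty}=\langle(0,\delta_0^*),\ldots,(0,\delta_g^*),(-1,(\delta_0^*)^2)\rangle.
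\]

\smallskip
\emph{Generators for types} C, D \emph{and} E. There are infinitely many satellite points, so $b_N\to\infty$. For $N\in I$ with $b_N>1$, put $\delta_i=-\nu(q_i)$ and $\Delta_N=\{\delta_0,\ldots,\delta_g\}$. Corollary \ref{transfer} turns parts (a), (b) and (c) of Theorem \ref{curves} into the following statements.
\begin{itemize}
\item[(i)] If $h\neq0$ and $\deg_yh<b_N$, then $-\nu(h)\in\langle\Delta_N\rangle$.
\item[(ii)] There is a positive $\varepsilon\in G$ with $\delta_i=(\delta_i^*/d_g)\varepsilon$ for all $i<g$. Moreover, $0<\delta_g<n_{g-1}\delta_{g-1}$.
\item[(iii)] For $1\le i\le g$, $\delta_i$ is the minimum of $-\nu$ on the monic polynomials of $y$-degree $[\Z\delta_0+\cdots+\Z\delta_{i-1}:\Z\delta_0]$.
\end{itemize}
Indeed, (i) is immediate from (a). For $1\le i<g$, the power $q_i^{n_i}$ has $y$-degree $n/d_{i+1}<n$, so the relation $n_i\delta_i^*=\sum_{j<i}s_j\delta_j^*$ given by (b) also holds without stars. By induction, $n\delta_i=\delta_i^*\delta_0$ for $i<g$. We take $\varepsilon=d_g\delta_0/n$, which is an integer combination of $\delta_0,\ldots,\delta_{g-1}$. The inequalities in (ii) come from comparing $q_g$ with $1$ and with $q_{g-1}^{n_{g-1}}$. By (ii), the index in (iii) equals $n/d_i$, so (iii) follows from (c).

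Statement (iii) determines each $\delta_i$ from $\nu$ and the preceding terms, with no reference to $N$. Hence all the $\Delta_N$ are initial segments of a single sequence $\Delta$, their union. By (i), \emph{$\Delta$ generates $S_{\nu,\infty}$}, and so it generates $G$ as a group. Also $-\nu(y)=\delta_1>0$ by (ii).

It remains to match $\Delta$ with Definition \ref{types}. In types C and D, the group $G$ has rational rank two. By (i), for every large $N\in I$ some term of $\Delta_N$ is not a rational multiple of $\delta_0$. By (ii), this term is $\delta_g$ and no $\Delta_{N'}$ is longer than $\Delta_N$. Thus, in these two types, $\Delta=\Delta_N$ for all large $N\in I$.

\smallskip
\emph{Type} C. Choose regular parameters $z,w$ of $R_c$ with $\nu(w)>\nu(z)$. Then $z,w/z$ are regular parameters of $R_{c+1}$, so $\nu(z)=(1,0)$ and $\nu(w)=(1,1)$. These values are independent. Expanding modulo a high power of $\mm_c$, we see that every nonzero element of $R_c$ has the value of a monomial in $z,w$. In particular, $\nu(R\setminus\{0\})\subset\sigma$.

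Fix a large $N=c+a\in I$, with $a\ge2$. Define $m$ and $e$ from $\Delta$ by (\ref{last}), taking $e=\varepsilon$ if $g\ge2$. They are positive by (ii), and they form a basis of $\Z^2$ because $\Delta\subset\Z m+\Z e$. If $g=1$, then $m=\nu(v)$ and $e=\nu(u)$ lie in $\sigma$. If $g\ge2$, then $e\in\sigma$ because $\nu(v)$ is a positive multiple of $e$, and $m$ is congruent modulo $e$ to $\nu(v^{\deg q_g}q_g)\in\sigma$. In either case, Lemma \ref{euclid} gives $(m,e)=(\yy_{t-1},\yy_{t-2})$.

Let $\phi(A,B)=Aa+B$. The components of $T_N$ through $p_N$ have equations $w/z$ and $z(w/z)^{1-a}$, and $\phi\circ\nu$ takes the value $1$ on both. So $\phi\circ\nu=\omega_N=\nu_C$ on $U_N$. Hence $\phi(\delta_i)=\delta_i^*$, and $(\phi(m),\phi(e))=(m^*,e^*)$. Applying $\phi$ to (\ref{rec}) gives $m^*/e^*=[a_1;a_2,\ldots,a_{t-1},a]$. Therefore $\Delta$ is the type C sequence obtained from $\{\delta_0^*,\ldots,\delta_g^*\}$.

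\smallskip
\emph{Type} D. Here $\delta_1=1$. If $g=1$, then $\delta_0>1$ is irrational, as required. If $g\ge2$, then $\varepsilon$ is rational and $\delta_g$ is not. Take positive fractions $r/s$ in lowest terms that tend to $\delta_g/\varepsilon$, so that $r,s\to\infty$. The integers $\delta_i/\varepsilon=\delta_i^*/d_g$, $i<g$, form a $\delta$-sequence in $\N_{>0}$. Eventually $s>1$, $r$ lies in the semigroup that they generate, and $r<n_{g-1}s\delta_{g-1}/\varepsilon$ by (ii). Then $\{s\delta_0/\varepsilon,\ldots,s\delta_{g-1}/\varepsilon,r\}$ is a $\delta$-sequence in $\N_{>0}$. Its normalization is $\{\delta_0,\ldots,\delta_{g-1},r\varepsilon/s\}$, so $\Delta$ is of type D.

\smallskip
\emph{Type} E. Since $G$ is not finitely generated, $\Delta$ is infinite. Each segment $\{\delta_0,\ldots,\delta_j\}$ with $j\geq 1$ is a proper initial segment of some $\Delta_N$. By (ii), it is proportional to $\{\delta_0^*/d_{j+1},\ldots,\delta_j^*/d_{j+1}\}$, which is a $\delta$-sequence in $\N_{>0}$. As $\delta_1=1$, $\Delta$ is of type E.
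\end{proof}

\begin{rem}\label{exception}
The valuation $\nu_L$ is at infinity, as the curves $y^{N+1}=x^N$ show. It satisfies the condition on the characteristic, since $-\omega_N(x)=N+1$ and $-\omega_N(y)=N$. We have $-\nu_L(x)=(1,0)$ and $-\nu_L(y)=(1,-1)$, so distinct monomials in $x,y$ have distinct values and
\[
S_{\nu_L,\infty}=\langle(1,0),(1,-1)\rangle.
\]
This semigroup has no negative element, so no $\delta$-sequence of type B generates it. In \cite{gm}, a valuation at infinity of type B is taken to follow a curve with only one place at infinity, which rules out $\nu_L$. The proof above shows that it rules out nothing else.
\end{rem}

\begin{rem}
The hypothesis on the characteristic enters at one point only, the division by $n_i$ in the proof of Theorem \ref{curves}. For types C, D and E, statement (iii) also gives a formula for the $\delta$-sequence in terms of $\nu$ alone.
\end{rem}

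\end{document}
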